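\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Imm}{{\rm Im}\,}
\newcommand{\Ree}{{\rm Re}\,}
\begin{document}

\begin{center}
{\LARGE\bf Exact limits on the unquenched\\[2mm] scalar glueball}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{Abstract}
\begin{quote}
Meson loops mix the scalar glueball with the $q\overline q$ nonet, and numerical
studies have found the outcome to be anything from very narrow to very broad.
Here we treat this mixing for arbitrary loop functions, for any glueball
coupling with a single flavor trace. The pole is confined to a disc fixed by the
bare parameters and the absorptive part of the loops, and this limit is the best
possible. With the inputs of Boglione and Pennington, and any subtraction
constants, the width is below 32 MeV for singlet couplings and below 10 MeV for
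the lattice pattern. The $\eta\eta$ mode, previously found to dominate, carries
less than a sixth of it. For any number $N$ of overlapping scalars we prove a
sharp inequality for the rise of the phase shift. For constant loops of any
strength, it places a pole within $\sigma\cot(\pi/2N)$ of a calculable squared
mass, where $\sigma$ depends only on bare masses and ratios of couplings.
\end{quote}

Lattice computations put the lightest state of the pure gauge theory, a scalar,
at $1.6-1.75$ GeV \cite{ibm,mass}, and its quenched couplings correspond to a
two pseudoscalar width of $(108\pm29)$ MeV \cite{ibm}. The coupled channel
lattice calculation that would tell us its fate in the real world has yet to be
done \cite{review}. Boglione and Pennington \cite{BP} dressed this state and the
$q\overline q$ nonet with pseudoscalar loops. They found that its width falls to
about 30 MeV, much of it in $\eta\eta$. In contrast, the fits of Anisovich
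{\it et al.} \cite{anis} make the gluonic state very broad, and those of
Sarantsev {\it et al.} \cite{sar} spread it over several resonances. Each of
these is a numerical solution with its own choice of loops. This letter asks
what can be said without making that choice.

The mechanism at work is well known. When resonances share decay channels, one
combination of them may decouple \cite{FW,SZ}. Anisovich {\it et al.}
\cite{anis} worked this out for completely overlapping states of constant width.
Tornqvist \cite{torn} did so for two states with proportional couplings, and
noted that the weighted mean of their squared masses is not shifted by the loops.
The scalars, however, are split by hundreds of MeV, have different flavor
couplings and sit among $S$-wave thresholds. For this situation we know of no
earlier limit on the pole. We first derive one for the three states of
Ref.~\cite{BP}, keeping the full energy dependence, and then a second one for any
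number of states. Both are exact statements about the coupled channel
Schwinger-Dyson equation. We do not derive that equation from QCD.

\vspace{0.3cm}
{\bf The calculation.} Let $P$ be the pseudoscalar nonet. The bare states
$n\overline n$ and $s\overline s$ couple through ${\rm Tr}(SPP)$, with
$S={\rm diag}(S_n/\sqrt2,S_n/\sqrt2,S_s)$. Their couplings to each channel form
the vectors
\begin{gather}
f_{\pi\pi}=(\sqrt{3/2},\,0),\qquad f_{K\overline K}=(1/\sqrt2,\,1),\qquad
f_{\eta\eta'}=\sin\phi\cos\phi\;(1,\,-\sqrt2),\nonumber\\
f_{\eta\eta}=(\cos^2\!\phi/\sqrt2,\,\sin^2\!\phi),\qquad
f_{\eta'\eta'}=(\sin^2\!\phi/\sqrt2,\,\cos^2\!\phi),
\label{f}
\end{gather}
where $\phi$ is the $\eta-\eta'$ mixing angle in the flavor basis. To first order
in the quark masses, the general glueball coupling with one trace is
$G\,{\rm Tr}(XPP)$, with $X={\rm diag}(\kappa_n,\kappa_n,\kappa_s)$. This includes
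the flavor singlet, as well as the linear dependence on quark masses used to
extract the lattice couplings \cite{ibm}. As in Ref.~\cite{BP}, the three states
share their form factors. The glueball then couples to every channel as
$c\cdot f_i$, with $c=(\sqrt2\kappa_n,\kappa_s)$, and the inverse propagator is
\be
D(s)=M-s+E\,\Pi(s)E^T,\qquad
M=\begin{pmatrix}M_q&h\\ h^T&m_G^2\end{pmatrix},\qquad
E=\begin{pmatrix}{\bf 1}\\ c^T\end{pmatrix}.
\label{D}
\ee
Here $M_q={\rm diag}(m_n^2,m_s^2)$, and $h$ is a direct mixing, which
Ref.~\cite{BP} sets to zero. Of the symmetric $2\times2$ matrix $\Pi(s)$ we assume
only that it is analytic where we look for poles. It may thus include any
rescattering of the mesons, in particular by cross-channel forces.

The unit vector $v=\sqrt Z\,(-c_n,-c_s,1)^T$, with $Z=1/(1+|c|^2)$, obeys
$E^Tv=0$. It decouples from the loops at every energy, and we call it dark. Let
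$\mu=v^TMv$. Since $(M-\mu)v$ is orthogonal to $v$, it equals $E\xi$ for some
2-vector $\xi$. Explicitly,
\be
\mu=Z\,(m_G^2+c^TM_q\,c-2c\cdot h),\qquad
\xi=\sqrt Z\,\big[(\mu-M_q)\,c+h\big].
\label{mu}
\ee
Put $\Lambda=E^TE={\bf 1}+cc^T$ and write a general vector as
$\psi=av+E\Lambda^{-1}u$. Multiplying $D\psi=0$ by $v^T$ and by $\Lambda^{-1}E^T$
gives
\be
(\mu-s)\,a+\xi\cdot u=0,\qquad \xi\,a+A(s)\,u=0,
\ee
with $A(s)=\Lambda^{-1}E^T(M-s)E\Lambda^{-1}+\Pi(s)$. At $s=x-iy$ we split
$A=R-i\Omega$ into real symmetric matrices, so that
\be
\Omega(s)=-\Imm\Pi(s)-y\,\Lambda^{-1}.
\label{Om}
\ee
On the real axis this is just the width matrix of the quark states. Wherever
$\Omega>0$, the matrix $A$ is invertible. We may then set $a=1$, and the poles are
the solutions of
\be
s=\mu+\Sigma(s),\qquad \Sigma=\xi\cdot u,\qquad u=-A^{-1}\xi .
\label{pole}
\ee
Now $u^\dagger Au=-\Sigma^*$. Its imaginary part, followed by the Schwarz
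inequality, gives
\be
u^\dagger\Omega\,u=-\Imm\Sigma,\qquad
|\Sigma|^2\le(\xi^T\Omega^{-1}\xi)\,(-\Imm\Sigma).
\label{S}
\ee
The real part $R$ has dropped out. A pole has $x=m^2$ and $y=m\Gamma$, and
Eq.~(\ref{S}) has three consequences for it.

(i) {\it Every pole at which $\Omega>0$ satisfies}
\be
|s-\mu|^2\le y\;\xi^T\Omega(s)^{-1}\xi .
\label{locus}
\ee
{\it Conversely, any $s\ne\mu$ with $\Omega(s)>0$ that satisfies
Eq.~(\ref{locus}) is a pole for some real subtraction constants in $\Pi$.}

The first statement is Eq.~(\ref{S}) with $\Sigma=s-\mu$. For the second, choose
a basis in which $\Omega(s)={\bf 1}$. The constants allow $R(s)$ to be any real
symmetric matrix. If it has eigenvalues $r_1,r_2$ and its first axis makes an
angle $\alpha$ with $\xi$, then
\be
\Sigma=-|\xi|^2\left[\frac{\cos^2\alpha}{r_1-i}+\frac{\sin^2\alpha}{r_2-i}\right].
\ee
This is an arbitrary point on a chord of the circle allowed by Eq.~(\ref{S}),
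with only the origin excluded as an end point. Such chords cover every other
point of the disc.

(ii) {\it Let $\Omega_0>0$ be a constant matrix and
$\beta=\xi^T\Omega_0^{-1}\xi>0$. If $\Omega(s)>\Omega_0$ throughout the disc}
\be
|s-\mu+i\beta/2|\le\beta/2 ,
\label{disc}
\ee
{\it then this disc contains exactly one pole. In particular, $m\Gamma\le\beta$.}

By continuity, $\Omega>\Omega_0$ on a slightly larger concentric disc. There
$\Sigma$ is analytic, and Eq.~(\ref{S}) gives $|\Sigma+i\beta/2|\le\beta/2$. By
Rouch\'e's theorem, $(s-\mu+i\beta/2)-(\Sigma+i\beta/2)$ has exactly one zero in
the larger disc. Since $s-\mu=\Sigma$ at this zero, it obeys Eq.~(\ref{disc}).

The width matrix appears in $\beta$ through its inverse. The broader the quark
states, the narrower this pole must be.

(iii) {\it The decay pattern becomes unique as the width approaches its limit.}

The pole couples to channel $i$ as $f_i\cdot u$. Let $w_i$ be the phase space
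weights of the open channels at $s=\mu$, let $W=\sum_iw_if_if_i^T$, and take
$\Omega_0$ proportional to $W$. Define the branching fractions by
$B_i=w_i|f_i\cdot u|^2/u^\dagger Wu$, and let $B_i^*$ be their values for
$u=W^{-1}\xi$. At the pole, $|\xi\cdot u|=|s-\mu|\ge y$ and
$u^\dagger\Omega_0u\le y$. The triangle inequality therefore gives
\be
\sum_i\sqrt{B_iB_i^*}\;\ge\;
\frac{|\xi\cdot u|}{\sqrt{(\xi^TW^{-1}\xi)(u^\dagger Wu)}}\;\ge\;
\sqrt{m\Gamma/\beta}\;.
\label{overlap}
\ee
The left side reaches 1 only if $B_i=B_i^*$ for all $i$.

A further limit holds for any width. Eq.~(\ref{f}) contains the familiar flavor
relation \cite{AC}
$f_{\eta\eta}=\sin^2\!\phi\,f_{K\overline K}+\cos2\phi\,f_{\pi\pi}/\sqrt3$.
Hence, for every complex $u$,
\be
B_{\eta\eta}\le\left[\sin^4\!\phi\,\frac{w_{\eta\eta}}{w_{K\overline K}}
+\frac{\cos^22\phi}{3}\,\frac{w_{\eta\eta}}{w_{\pi\pi}}\right]
(B_{\pi\pi}+B_{K\overline K}).
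\label{eta}
\ee

\vspace{0.3cm}
{\bf The input} follows Ref.~\cite{BP}, supplemented by the form factor and
mixing angle of Ref.~\cite{torn}. We use GeV units unless stated otherwise.
\begin{itemize}
\item The loops are $\Pi=\sum_i\Pi_if_if_i^T$, up to arbitrary real constants,
with
\be
\Pi_i(s)=-\frac1\pi\int\frac{w_i(t)\,dt}{t-s},\qquad
w_i(s)=2\gamma^2\sqrt s\;k_i\,e^{-k_i^2/k_0^2}.
\ee
Here $k_i$ is the c.m. momentum, $w_i$ vanishes below threshold, and the Adler
zeros are at $s=0$. We take $\gamma=1.15$, $k_0=0.56$, $\phi=36^\circ$, and
$\pi,K,\eta,\eta'$ masses of $0.138,\ 0.496,\ 0.548,\ 0.958$.
\item The bare masses are $m_n=1.42$, $m_s=1.62$ and $m_G=1.60$ or $1.74$, and
for now $h=0$.
\item The size of $c$ is set by the quenched width,
$c^TW(m_G^2)\,c=0.108\,m_G$. Its direction is either that of a singlet,
$\kappa_s=\kappa_n$, or that of the lattice, $\kappa_s=5.4\,\kappa_n$. The latter
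follows from the $\pi\pi$ and $K\overline K$ couplings, $0.834$ and $2.654$, of
Ref.~\cite{ibm} as listed in Ref.~\cite{giac}.
\end{itemize}
All the numbers below come from closed expressions at these central values.
Table I collects those needed to check them.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
Couplings&$m_G$&$|c|^2$&$\mu$&$w_{\pi\pi}$&$w_{K\overline K}$&$w_{\eta\eta}$&
$w_{\eta\eta'}$&$w_{min}$\\ \hline\hline
singlet&1.60&0.099&2.529&0.466&0.763&0.841&0.855&0.93\\ \hline
singlet&1.74&0.127&2.936&0.392&0.668&0.749&1.089&1.04\\ \hline
lattice&1.60&0.118&2.563&0.460&0.756&0.834&0.892&0.95\\ \hline
lattice&1.74&0.140&2.973&0.385&0.659&0.739&1.094&1.04\\ \hline
\end{tabular}
\end{center}
Table I: The dark state and the weights at $s=\mu$. The last column is the
smaller eigenvalue of $W(\mu)$, rounded down.
\end{table}

\vspace{0.3cm}
{\bf The three-state sector.} To apply (ii) we must bound $\Omega$ off the real
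axis. We work between the $\eta\eta'$ and $\eta'\eta'$ thresholds, on the sheet
reached directly from the physical region. There $-\Imm\Pi_i$ equals
$2\Ree w_i(s)-P_i$ for the four open channels and $-P_i$ for $\eta'\eta'$, with
\be
P_i=\frac y\pi\int\frac{w_i(t)\,dt}{(t-x)^2+y^2}.
\ee
If $s_+$ and $s_-$ are the threshold and pseudothreshold of a channel, then
\be
L\equiv\ln w_i=\frac12\ln\big[(s-s_+)(s-s_-)\big]
-\frac{(s-s_+)(s-s_-)}{4k_0^2\,s}+{\rm const},
\ee
which is concave for $s>s_+$. We need two ranges of $x$. For $2.90\le x\le3.01$,
all the open channels have $|L'(x)|\le l_1=0.47$ and $|L''(x-iy)|\le l_2=1.4$. For
$2.52\le x\le2.57$ the same is true, except that $\eta\eta'$ requires $l_1=1.5$
and $l_2=8.1$. It suffices to check these at the end points, since $L'$ is
monotonic and each term of $L''$ is largest at the lower end with $y=0$.
Taylor's theorem then gives
\be
\Ree w_i(s)\ge w_i(x)\,e^{-r}\cos(l_1y+r),\qquad r=l_2y^2/2,
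\ee
as long as $l_1y+r<\pi/2$. Next,
\be
P_i-w_i(x)=\frac y\pi\int_0^\infty
\frac{w_i(x+t)+w_i(x-t)-2w_i(x)}{t^2+y^2}\,dt .
\ee
For $t>d\equiv x-s_+$ the numerator is negative. Indeed, $w_i(x-t)=0$, the three
equal mass weights are falling, and $w_{\eta\eta'}$ stays below $1.2$ while
$w_{\eta\eta'}(x)>0.8$. For $t<d$, concavity bounds the numerator by
$2w_i(x)(\cosh l_1t-1)$. Consequently
\be
P_i\le w_i(x)\left[1+\frac{2y}{\pi}\,\frac{\cosh l_1d-1}{d}\right]
\le w_i(x)\,(1+0.25\,y),
\ee
where we use $d\le2.94$ when $l_1=0.47$ and $d\le0.31$ when $l_1=1.5$. The closed
channel has $w_i<1.33$ and $|f_i|^2<0.49$, and its threshold is more than $0.66$
away, so it lowers $\Omega$ by at most $0.32\,y$. Finally
$\Lambda^{-1}\le{\bf 1}$. For $x$ and $\mu$ in the same range we thus have
\be
\Omega(s)\ge\left\{e^{-l_1|x-\mu|}\Big[2e^{-r}\cos(l_1y+r)-1-0.25\,y\Big]
-\frac{1.32\,y}{w_{min}}\right\}W(\mu),
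\label{est}
\ee
whenever the square bracket is positive.

We now choose $\Omega_0=0.9\,W(\mu)$, so that $\beta=\beta_0/0.9$ with
$\beta_0=\xi^TW^{-1}\xi$. Each of the four discs lies within one of our ranges.
The largest is that of the singlet at $1.74$. It has $y\le0.0535$ and
$|x-\mu|\le0.0268$, and the curly bracket exceeds $0.901$. On the other three it
exceeds $0.95$. So (ii) applies in every case, with the results in Table II.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Couplings&$m_G$&$\sqrt\mu$&$\beta_0$&$\Gamma<$&$B_i^*$ (\%)&
$m,\ \Gamma$ of \cite{BP}\\ \hline\hline
singlet&1600&1590&0.0131&10&52, 4, 6, 39&1591, 3\\ \hline
singlet&1740&1714&0.0481&32&43, 29, 13, 15&1715, 32\\ \hline
lattice&1600&1601&0.0022&2&45, 0, 3, 53&1589, 22\\ \hline
lattice&1740&1724&0.0144&10&10, 67, 14, 9&1715, 28\\ \hline
\end{tabular}
\end{center}
Table II: Limits on the dressed glueball, with masses and widths in MeV and
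$\beta_0$ in GeV$^2$. The pole mass is within 8 MeV of $\sqrt\mu$. The limiting
fractions are for $\pi\pi$, $K\overline K$, $\eta\eta$ and $\eta\eta'$.
\end{table}

This pole is indeed the glueball. The dark state is at least 87\% glue, and the
admixture to it has squared norm
$u^\dagger\Lambda^{-1}u\le\beta/(0.9\,w_{min})<0.06$. While this admixture is
small, the glue stays mostly in the narrow state if $|c|<1$, and passes to the
broad ones, as in Ref.~\cite{anis}, if $|c|>1$. For a singlet the latter would
take a quenched width above 800 MeV.

For singlet couplings, Eq.~(\ref{mu}) reproduces both masses of Ref.~\cite{BP}
to about 1 MeV without any loop integral. Their 32 MeV width turns out to lie at
the upper limit. Their large $\eta\eta$ fractions, however, are excluded. The
bracket in Eq.~(\ref{eta}) is below $0.2$ in all four cases, so that
\be
B_{\eta\eta}<1/6 ,
\ee
whereas three of their four solutions have $B_{\eta\eta}$ between 35\% and 84\%.
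Their widths for the lattice pattern also exceed our limits. As Ref.~\cite{BP}
does not list its couplings channel by channel, we cannot locate the difference.
What we can say is that these entries are not pole parameters of
Eq.~(\ref{D}) with the input above.

The observed $f_0(1500)$ and $f_0(1710)$ both have widths above 100 MeV
\cite{PDG}, and Eq.~(\ref{locus}) measures what is missing. Take the singlet at
$1.74$, and ask for a pole with the $f_0(1710)$ values $m=1733$ MeV and
$\Gamma=150$ MeV, so that $x=3.003$ and $y=0.26$. Eq.~(\ref{est}) gives
$\Omega\ge0.45\,W$, with $W$ from Table I. Since $|s-\mu|\ge y$, such a pole
requires $\xi^TW^{-1}\xi>0.116$. At $h=0$ this is only $0.048$, so no subtraction
constants can produce the $f_0(1710)$. A singlet mixing $h=h_0(\sqrt2,1)$ adds
$\sqrt Z(1-2Z|c|^2)\,h$ to $\xi$, whence
$(\xi^TW^{-1}\xi)^{1/2}\le0.220+1.03\,|h_0|$. We therefore need
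\be
|h_0|>0.11\ {\rm GeV}^2,
\ee
that is, a mixing energy $|h_0|/(m_G+m_s)$ above 30 MeV. The lattice values are
$(43\pm31)$ MeV in the quenched theory \cite{LW} and $(231\pm14)$ MeV with one
dynamical flavor at one lattice spacing \cite{gui}. If the mixing is as strong as
the latter, our formulae still apply but no longer force a narrow state.

\vspace{0.3cm}
{\bf Any number of scalars.} Radial excitations would alter $\Omega$, and
multi-pion channels need not leave any state dark. We now derive a limit that
needs neither the value of $\Omega$ nor a dark state. Take $N\ge2$ bare states,
at first with constant loops, so that $D=H-s$. Call a matrix $C=R-iW$ absorptive
if $R$ and $W$ are Hermitian and $W\ge0$. Unitarity makes $H$ absorptive. For an
invertible absorptive $C$, let $\Phi(C)$ be minus the sum of the arguments of its
eigenvalues, each taken in $[-\pi,0]$. This is continuous in $C$. The sum of the
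eigenphase shifts is $\delta(s)=\Phi(D(s))$.

{\it For real $s_1<s_2$ that are not poles, and any vector $v$ for which the
bracket is non-zero,}
\be
\delta(s_2)-\delta(s_1)\;\ge\;\theta\equiv
-\arg\big[v^\dagger(H^\dagger-s_1)(H-s_2)\,v\big].
\label{phase}
\ee

To prove this, consider $C=(H-s_2)(H-s_1)^{-1}$. For $\chi=(H-s_1)\psi$ we have
\be
\Imm\chi^\dagger C\chi=-(s_2-s_1)\,\psi^\dagger W\psi\le0 ,
\ee
where $W$ belongs to $H$, so $C$ is absorptive. Its eigenvalues are
$(p_j-s_2)/(p_j-s_1)$, with $p_j$ the poles. Hence
$\Phi(C)=\delta(s_2)-\delta(s_1)$, which is the sum of the angles that the
interval subtends at the poles.

Now choose the first basis vector along $(H-s_1)v$, so that
$\theta=-\arg C_{11}$. Then $\det C=C_{11}\det C'$, where $C'$ is the Schur
complement. This is absorptive too, because its quadratic form is a restriction
of that of $C$. On the convex set of matrices with positive definite absorptive
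part, $\Phi(C)+\arg C_{11}-\Phi(C')$ is continuous, is a multiple of $2\pi$, and
vanishes at $C=-i{\bf 1}$. It therefore vanishes throughout, giving
$\Phi(C)\ge-\arg C_{11}$. Applying this to $C-i\epsilon$ and letting
$\epsilon\to0$ proves Eq.~(\ref{phase}). This last step is of a kind familiar
from the theory of matrix phases \cite{phases}.

If $v$ is a dark unit vector, then $Hv=Mv$. The bracket is now the real number
$\sigma^2-(\mu-s_1)(s_2-\mu)$, where $\sigma=|(M-\mu)v|$. Thus, using continuity
for the case of equality,
\be
\delta(s_2)-\delta(s_1)\ge\pi\qquad{\rm whenever}\qquad
(\mu-s_1)(s_2-\mu)\ge\sigma^2 .
\label{temple}
\ee
For stable states this is Temple's inclusion theorem \cite{temple}.
Eq.~(\ref{temple}) extends it to loops of any strength. For our dark state
$\sigma^2=|\xi|^2+(c\cdot\xi)^2$, and neither $\mu$ nor $\sigma$ changes when we
add bare states that communicate with it only through the loops. The singlet at
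$1.74$ has $\sigma=0.273$. With constant loops, the phase must then rise by at
least $180^\circ$ between 1.63 and 1.80 GeV, whatever those states may be.

A pole at a distance $\rho>\sigma$ from $\mu$ sees the interval $\mu\pm\sigma$
under an angle whose tangent is $2\sigma y/(\rho^2-\sigma^2)$. As $y\le\rho$, the
angle is at most $2\arctan(\sigma/\rho)$. The $N$ angles must add up to at least
$\pi$, so
\be
\min_j|p_j-\mu|\le\sigma\cot\frac{\pi}{2N}.
\label{cot}
\ee
For a general unit vector, put $\tau=|(H-\mu)v|$ and $s_{1,2}=\mu\mp\tau$ in
Eq.~(\ref{phase}). Then $\theta=\pi/2$ if $v^\dagger Wv>0$, and the same argument
gives $\tau\cot(\pi/4N)$. This is the half-plane form of the optimal resolvent
bound of Davies and Simon \cite{DS}. A dark state improves on it by more than a
factor of two.

These limits are attained. Choose any $N$ poles below the real axis, and any
interval over which their phase rises by exactly $\pi$. Write
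$\prod_j(s-p_j)=q(s)+i\tilde q(s)$ with real polynomials. By the Hermite-Biehler
theorem their zeros are real and interlace, and
$\tilde q/q=\sum_jg_j^2/(s-t_j)$ with real $g_j\ne0$. The one channel model
$H=T-igg^T$, with $T={\rm diag}(t_j)$, has just these poles. Its phase obeys
$\tan\delta=K(s)\equiv g^T(T-s)^{-1}g$, and so $K(s_1)=K(s_2)$. The vector
\be
v\propto(T-s_1)^{-1}(T-s_2)^{-1}g
\ee
is dark, since $g\cdot v\propto K(s_2)-K(s_1)=0$. It also has
$v^T(T-s_1)(T-s_2)v\propto v\cdot g=0$. If $K$ is infinite at both ends, then
$s_1$ and $s_2$ are two of the $t_j$, and we take instead the combination of
those two levels orthogonal to $g$. In either case
$\sigma^2=(\mu-s_1)(s_2-\mu)\le(s_2-s_1)^2/4$. Together with
Eq.~(\ref{temple}), this shows that {\it the least $\sigma$ compatible with a
given set of poles is half the length of the shortest interval over which their
phase rises by $\pi$.} For $N$ coincident poles at depth $y$ this is
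$y\tan(\pi/2N)$, and Eq.~(\ref{cot}) becomes an equality.

Energy dependence costs a definite amount of phase. Let $H=D(s_1)+s_1$ have
absorptive part $W$, and suppose that the loops change between $s_1$ and $s_2$ by
$W^{1/2}YW^{1/2}$, where $Y$ has rank $\nu$ and norm $\zeta<1$. In the model of
Eq.~(\ref{D}), $\nu\le2$. The matrix $U=W^{1/2}(H-s_2)^{-1}W^{1/2}$ has norm at
most 1, because $\psi=(H-s_2)^{-1}W^{1/2}z$ obeys
$\psi^\dagger W\psi=-\Imm\psi^\dagger W^{1/2}z\le|W^{1/2}\psi|\,|z|$. The straight
path from $H-s_2$ to $D(s_2)$ stays absorptive, and along it the determinant is
multiplied by $\det({\bf 1}+tUY)$, with $0\le t\le1$. Each of the at most $\nu$
non-zero eigenvalues of $UY$ has modulus at most $\zeta$, and so changes the phase
by at most $\arcsin\zeta$. Hence, with no approximation,
\be
\delta(s_2)-\delta(s_1)\ge\theta-\nu\arcsin\zeta ,
\ee
where $\theta=\pi$ for a dark state and the intervals of Eq.~(\ref{temple}).

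\vspace{0.3cm}
{\bf Conclusions.} The narrow glueball found in Ref.~\cite{BP} does not depend on
the real parts of the loops. It follows from a dark state, whose pole lies in the
disc of Eq.~(\ref{disc}) and whose decays are constrained by
Eqs.~(\ref{overlap},\ref{eta}). A large $\eta\eta$ mode, on the other hand, is not
a signature of this state. With the couplings considered here, a broad gluonic
resonance requires direct mixing, further bare states, or vertices that the
glueball does not share with the nonet. Eq.~(\ref{locus}) says how much direct
mixing is needed, and Eq.~(\ref{phase}) constrains the other two possibilities.
A continuum lattice value for $h$ would show whether the first is enough.

\end{document}
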